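# The K-energy and the F-functional have the same infimum: a proof without flows or Yau's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Li proved that on a Fano manifold the K-energy and the F-functional have the same infimum, up to an explicit constant. His proof uses Perelman's estimates, and the simplest later proof uses Yau's solution of the Calabi conjecture. We give a proof that uses neither. Its only nonlinear estimate is a maximum principle for averages over holomorphic discs.

## 1. Introduction

Let $(M,\omega)$ be a compact connected Kähler manifold of dimension $n$. Write
$$dd^c=\sqrt{-1}\,\partial\bar\partial,\qquad \omega_\varphi=\omega+dd^c\varphi,\qquad V=\int_M\omega^n,\qquad \mathrm{MA}(\varphi)=\omega_\varphi^n/V,$$
and let $\mathcal P=\{\varphi\in C^\infty(M,\mathbb R):\omega_\varphi>0\}$. If $\omega\in2\pi c_1(M)$, the Ricci potential $h$ is defined by $\mathrm{Ric}\,\omega-\omega=dd^ch$ and $\int e^h\omega^n=V$. Let $\nu$ be the K-energy and $F$ the F-functional (Ding functional). Their formulas are recalled in (2).

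**Theorem 1 (Li [Li]).** *If $\omega\in2\pi c_1(M)$, then*
$$\inf_{\mathcal P}F=\inf_{\mathcal P}\nu-\frac1V\int_Mh\,\omega^n\qquad\text{in }[-\infty,\infty).$$
*In particular, $\nu$ is bounded from below if and only if $F$ is.*

### Known proofs

The inequality $\le$ is due to Ding and Tian [DT] and follows from Jensen's inequality. There are three main approaches to the reverse inequality.

- Li [Li] uses the Kähler–Ricci flow and Perelman's estimates. He notes that the continuity method also works.
- Rubinstein [R1, R2] uses Yau's theorem [Y] to solve $\mathrm{Ric}\,\omega_\psi=\omega_\varphi$, and then compares $\nu(\psi)$ with $F(\varphi)$. See also [DR].
- Berman [B2] uses Legendre duality in finite-energy pluripotential theory. See also [BBEGZ]. Returning to the infimum of $\nu$ over smooth potentials again uses Yau's theorem, as in [BDL].

Rubinstein's is the simplest proof I know of. His comparison takes a few lines, and all the difficulty lies in Yau's theorem.

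### What is new

We keep that comparison and remove Yau's theorem. For smooth positive probability measures, let $H(\mu'|\mu)=\int\log(\mu'/\mu)\,d\mu'$. This is nonnegative by Jensen's inequality. The comparison needs only the following statement.

**Theorem 2.** *On any compact connected Kähler manifold, every smooth positive probability measure $\mu$ satisfies*
$$\inf_{\psi\in\mathcal P}H(\mathrm{MA}(\psi)\,|\,\mu)=0 .$$

Theorem 2 is of course a consequence of Yau's theorem. The contribution here is a short direct proof, based on two observations.

1. It suffices to solve $\mathrm{MA}(u)=e^{\beta u}\Omega$ almost everywhere, with $dd^cu$ bounded, for a single large $\beta$ independent of the volume form $\Omega$.
2. For large $\beta$, averaging over holomorphic discs shows directly that the supremum of the smooth strict subsolutions is such a solution. This argument (Lemma 5) is new as far as I know.

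There is no flow, continuity method, Moser iteration, Schauder theory, Calabi or Evans–Krylov estimate, or pluripotential theory. We never differentiate a Monge–Ampère equation, and we quote no existence theorem for one. Beyond basic real and complex analysis, we use two textbook facts about the Laplacian.

**(L1)** The integral $\int|\varphi-\bar\varphi|\,\omega^n$ is bounded on $\mathcal P$, where $\bar\varphi=\int\varphi\,\mathrm{MA}(0)$. This follows from Green's formula and $\Delta_\omega\varphi>-n$.

**(L2)** A continuous function on an open subset of $\mathbb R^m$ with bounded distributional Laplacian is $C^1$. At almost every point it has a second-order Taylor expansion, whose coefficients are its distributional derivatives. Indeed, it lies in $W^{2,s}_{\rm loc}$ for all $s<\infty$ [GT, Theorem 9.9], so its gradient is differentiable almost everywhere [E, §5.8.3].

Several ideas are borrowed. Bounding second derivatives of an envelope by averaging holomorphic translates goes back to Bedford and Taylor [BT]; for compact manifolds see [B1, BD]. Eyssidieux, Guedj and Zeriahi [EGZ] used Perron's method to obtain continuous solutions without Yau's theorem. The weight $e^{Au}$ in Lemma 5 comes from the Laplacian estimate of Aubin [A] and Yau [Y]. The proof of Theorem 2 takes one implicit time step, in the spirit of the Ricci iteration [R2].

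## 2. Reduction to one proposition

The Aubin–Mabuchi energy
$$E(\varphi)=\frac1{(n+1)V}\sum_{j=0}^n\int_M\varphi\,\omega_\varphi^j\wedge\omega^{n-j}$$
has differential $\mathrm{MA}$ and is concave on $\mathcal P$, by integration by parts. Hence
$$\int(\psi-\varphi)\,\mathrm{MA}(\psi)\le E(\psi)-E(\varphi)\qquad(\varphi,\psi\in\mathcal P).\tag{1}$$

**Proof of Theorem 1 from Theorem 2.** Put $\mu_0=e^h\omega^n/V$ and $c=\frac1V\int h\,\omega^n$. The two functionals are (see for example [DR, §2])
$$\begin{aligned}
F(\varphi)&=-E(\varphi)-\log\int e^{-\varphi}d\mu_0,\\
\nu(\psi)&=c+H(\mathrm{MA}(\psi)|\mu_0)-E(\psi)+\int\psi\,\mathrm{MA}(\psi).
\end{aligned}\tag{2}$$
Let $\mu_\varphi=e^{-\varphi}\mu_0/\int e^{-\varphi}d\mu_0$. Subtracting the two formulas gives
$$\nu(\psi)-c-F(\varphi)=H(\mathrm{MA}(\psi)|\mu_\varphi)-\Big[E(\psi)-E(\varphi)-\int(\psi-\varphi)\,\mathrm{MA}(\psi)\Big].$$
Taking $\psi=\varphi$ gives $\nu-c\ge F$. For general $\psi$ the bracket is nonnegative by (1). Theorem 2 with $\mu=\mu_\varphi$ therefore gives $\inf\nu-c\le F(\varphi)$ for every $\varphi\in\mathcal P$. ∎

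Theorem 2 follows from the next proposition, which is proved in Sections 3–5.

**Proposition 3.** *There is $\beta>0$, depending only on $(M,\omega)$, with the following property. For every smooth positive volume form $\Omega$ there are $u_k\in\mathcal P$, converging uniformly to a function $u$, such that the densities $\mathrm{MA}(u_k)/\Omega$ are uniformly bounded and converge almost everywhere to $e^{\beta u}$.*

**Proof of Theorem 2.** Let $G(\varphi)=E(\varphi)-\int\varphi\,d\mu$. By (1) with $\psi=0$ we have $G(\varphi)\le\int(\bar\varphi-\varphi)\,d\mu$, so $G$ is bounded above on $\mathcal P$ by (L1).

Given $\delta>0$, choose $\varphi\in\mathcal P$ with $G(\varphi)>\sup G-\delta$, and apply Proposition 3 to $\Omega=e^{-\beta\varphi}\mu$. The densities $\mathrm{MA}(u_k)/\mu$ converge boundedly almost everywhere to $e^{\beta(u-\varphi)}$. Thus $\int e^{\beta(u-\varphi)}d\mu=1$, and Jensen's inequality gives $\int(u-\varphi)\,d\mu\le0$. By dominated convergence and (1),
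$$\begin{aligned}
\lim_kH(\mathrm{MA}(u_k)|\mu)&=\beta\lim_k\int(u_k-\varphi)\,\mathrm{MA}(u_k)\\
&\le\beta\limsup_k\Big(G(u_k)-G(\varphi)+\int(u_k-\varphi)\,d\mu\Big)\le\beta\delta .
\end{aligned}$$
Since $\beta$ does not depend on $\varphi$, we may let $\delta\to0$. ∎

## 3. The envelope

Fix finitely many holomorphic charts onto the ball $\{|z|<4\}$ whose unit balls cover $M$. In each chart write $\omega=dd^c\rho$, and identify points with their coordinates. Choose constants in the following order.

- By compactness, choose $K\ge1$ with this property: if a point has $|z|\le2$ in one chart and $|\tilde z|\le1$ in another, then $\tilde z\circ z^{-1}$ is defined and $K$-Lipschitz on the ball of radius $1/K$ about that point.
- Choose $B>0$ with $e^{3B}>K^2$.
- Choose $A>0$ with $A\omega\ge B\,dd^c|z|^2$ on $\{|z|\le2\}$ in every chart.
- Put $\beta=nA+1$.

Now fix $\Omega$. In a chart, let $\det\omega_q$ be the determinant of the coefficient matrix of $\omega_q$. Then $\mathrm{MA}(q)/\Omega=e^{-f}\det\omega_q$ for a smooth function $f$ independent of $q$.

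Call a smooth local function $q$ a *strict subsolution* if $\omega_q>0$ and $\mathrm{MA}(q)>e^{\beta q}\Omega$. In a chart the second condition reads
$$\log\det\omega_q>\beta q+f .$$
Let $\mathcal S$ be the set of strict subsolutions on all of $M$, and put
$$u=\sup_{\psi\in\mathcal S}\psi .$$
Very negative constants belong to $\mathcal S$. At a maximum point of $\psi\in\mathcal S$ we have $e^{\beta\psi}<\mathrm{MA}(0)/\Omega$. So $u$ is bounded, and it is lower semicontinuous as a supremum of continuous functions.

The next lemma is the usual step in Perron's method.

**Lemma 4.**

(a) *Some increasing sequence $\psi_k\in\mathcal S$ converges pointwise to $u$.*

(b) *Let $q$ be smooth near $x_0$, with $q\le u$, $q(x_0)=u(x_0)$ and $\omega_q(x_0)>0$. Then $\log\det\omega_q\le\beta u+f$ at $x_0$.*

*Proof.* Let $\chi$ be smooth and convex, with $\chi(s)=|s|$ for $|s|\ge\eta$. Consider the regularized maximum $m=\frac12\big(q_1+q_2+\chi(q_1-q_2)\big)$ of two smooth functions. With $\lambda=\frac12\big(1+\chi'(q_1-q_2)\big)\in[0,1]$, convexity of $\chi$ gives
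$$\omega_m\ge\lambda\omega_{q_1}+(1-\lambda)\omega_{q_2},\qquad \max(q_1,q_2)\le m\le\lambda q_1+(1-\lambda)q_2+\eta .$$
The function $\log\det$ is increasing and concave. So if $q_1$ and $q_2$ are strict subsolutions on a compact set, then so is $m$ for small $\eta$.

(a) By Lindelöf's theorem, $u$ is the supremum of countably many members of $\mathcal S$. Take their successive regularized maxima.

(b) Suppose not. Then $q$ is a strict subsolution on a small closed ball $D=\{|x-x_0|\le s\}$. For small $\delta>0$, so is $\tilde q=q+\delta(s^2-2|x-x_0|^2)$. We have $\tilde q<u$ on $\partial D$. By (a) and compactness, $\tilde q<\psi_k$ on $\partial D$ for some $k$. For small $\eta$, the regularized maximum of $\tilde q$ and $\psi_k$ equals $\psi_k$ near $\partial D$, and extends by $\psi_k$ to a member of $\mathcal S$. Its value at $x_0$ exceeds $u(x_0)$, a contradiction. ∎

## 4. The disc estimate

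Write $\langle\cdot\rangle$ for the mean over $\theta\in[0,2\pi]$. The letter $C$ denotes constants depending only on $\omega$, $\Omega$ and the choices made in Section 3.

**Lemma 5.** *In each chart, for $|x|\le2$, $0<r\le\frac12$ and every unit vector $\xi\in\mathbb C^n$,*
$$\big|\langle u(x+re^{i\theta}\xi)\rangle-u(x)\big|\le Cr^2 .$$

*Proof.* To be able to change charts, we allow nonlinear discs. Let $\mathcal D$ be the set of holomorphic maps $p$ from the unit disc to $\mathbb C^n$ with $|p(\zeta)|\le|\zeta|$. By Montel's theorem it is compact under locally uniform convergence. Since $\langle p(re^{i\theta})\rangle=0$, Taylor's formula gives
$$\big|\langle g(x+p(re^{i\theta}))\rangle-g(x)\big|\le C_g\,r^2\tag{3}$$
for each smooth $g$ on the chart, uniformly in $|x|\le2$, $p\in\mathcal D$ and $r\le\frac12$.

Fix $\psi\in\mathcal S$ and define
$$W(x,p,r)=\big\langle(\psi+\rho)(x+p(re^{i\theta}))\big\rangle-\rho(x),\qquad Q=\sup\frac{W(x,p,r)-u(x)}{r^2\,e^{Au(x)+B|x|^2}} .$$
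The supremum is over all the charts, $|x|\le2$, $p\in\mathcal D$ and $0<r\le\frac12$. Since $\psi+\rho$ is plurisubharmonic, $W\ge\psi(x)$ and $\partial_rW\ge0$.

It suffices to prove $Q\le C$, independently of $\psi$. Indeed, taking $p(\zeta)=\zeta\xi$ and applying (3) to $\rho$ then gives
$$\psi(x)-Cr^2\le\langle\psi(x+re^{i\theta}\xi)\rangle\le u(x)+Cr^2,$$
and the lemma follows on letting $\psi=\psi_k\uparrow u$. We may assume $Q>0$.

**Step 1. Reduction to an interior maximum.** For some $\delta>0$ we have $\psi+\delta\in\mathcal S$, so $\psi\le u-\delta$. By (3), the quotient defining $Q$ is negative for all $r$ below a positive threshold depending on $\psi$. Its positive part is upper semicontinuous, because $W$ is continuous and $u$ is lower semicontinuous. Hence $Q$ is attained, in some chart, at some $(x_0,p,r)$.

If $r\ge1/(2K)$, then $Q\le C$, because $\psi\le u$ and $u$ is bounded. So assume $r<1/(2K)$.

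We claim that $|x_0|<2$. Otherwise, choose a second chart whose unit ball contains this point. By the choice of $K$, the disc $\zeta\mapsto x_0+p(\zeta/K)$ has the form $\tilde x_0+\tilde p(\zeta)$ in that chart, with $\tilde p\in\mathcal D$. Replace $(x_0,p,r)$ by $(\tilde x_0,\tilde p,Kr)$. The numerator is unchanged, since the two potentials of $\omega$ differ by a pluriharmonic function. The denominator is multiplied by at most $K^2e^{-3B}<1$. This contradicts maximality.

**Step 2. A smooth function touching $u$ from below.** We let the radius vary holomorphically with the centre. For a complex linear form $\ell$ on $\mathbb C^n$ and $x$ near $x_0$, put
$$t(x)=re^{\ell(x-x_0)},\qquad w(x)=W(x,p,|t(x)|),\qquad b(x)=\log|t(x)|^2+B|x|^2 .$$
At $x_0$,
$$d(Aw+b)=A\,d_xW+B\,d|x|^2+(2+Ar\,\partial_rW)\operatorname{Re}\ell .$$
Since $\partial_rW\ge0$, we can choose $\ell$ so that this vanishes.

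Define $q$ near $x_0$ by
$$q+Qe^{Aq+b}=w.\tag{4}$$
As a function of $q$, the left side is a bijection of $\mathbb R$ with positive derivative. So $q$ is well defined and smooth. The definition of $Q$ gives $u+Qe^{Au+b}\ge w$, with equality at $x_0$. Therefore
$$q\le u,\qquad q(x_0)=u(x_0).$$

Put $\sigma=Aq+b$ and
$$\varepsilon=Qe^{\sigma(x_0)}=w(x_0)-u(x_0)>0.$$
By (4) we have $\sigma+AQe^\sigma=Aw+b$, so $d\sigma(x_0)=0$ by the choice of $\ell$. Also $\log|t|^2$ is pluriharmonic. Applying $dd^c$ to (4) at $x_0$ therefore gives
$$dd^cq+\varepsilon\,(A\,dd^cq+B\,dd^c|x|^2)=dd^cw.$$
By the choice of $A$, it follows that at $x_0$
$$(1+A\varepsilon)\,\omega_q=\omega_w+\varepsilon\,(A\omega-B\,dd^c|x|^2)\ \ge\ \omega_w.\tag{5}$$

**Step 3. Comparing determinants.** The maps $\Phi_\theta(x)=x+p(t(x)e^{i\theta})$ are holomorphic, and $w+\rho=\langle(\psi+\rho)\circ\Phi_\theta\rangle$. Hence
$$\omega_w=\langle\Phi_\theta^*\omega_\psi\rangle.$$
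The derivative of $\Phi_\theta$ at $x_0$ is the identity plus a map of rank at most one. Its determinant is $J(re^{i\theta})$, where
$$J(\zeta)=1+\zeta\,\ell(p'(\zeta)).$$
The function $J$ is holomorphic and $J(0)=1$. So it has finitely many zeros on $|\zeta|=r$, which gives $\omega_w(x_0)>0$. The submean inequality gives $\langle\log|J(re^{i\theta})|^2\rangle\ge0$.

Now use concavity of $\log\det$, the fact that $\psi\in\mathcal S$, and (3) for $g=f-\beta\rho$:
$$\begin{aligned}
\log\det\omega_w(x_0)&\ge\big\langle(\beta\psi+f)(\Phi_\theta(x_0))\big\rangle+\big\langle\log|J(re^{i\theta})|^2\big\rangle\\
&\ge\beta w(x_0)+f(x_0)-Cr^2 .
\end{aligned}\tag{6}$$
By (5) we have $\omega_q(x_0)>0$, so Lemma 4(b) applies to $q$. Combining it with (5) and (6), we get at $x_0$
$$\beta u+f\ \ge\ \log\det\omega_q\ \ge\ \log\det\omega_w-nA\varepsilon\ \ge\ \beta(u+\varepsilon)+f-Cr^2-nA\varepsilon .$$
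Since $\beta=nA+1$, this says $\varepsilon\le Cr^2$. Finally,
$$Q=\varepsilon r^{-2}e^{-Au(x_0)-B|x_0|^2}\le Ce^{-A\inf u},$$
a bound independent of $\psi$. ∎

## 5. Proof of Proposition 3

**Regularity.** Averaging Lemma 5 over directions and radii shows that the means of $u$ over small balls converge uniformly to $u$. So $u$ is continuous. Dividing Lemma 5 by $r^2$ and letting $r\to0$ in the sense of distributions shows that $\sum u_{j\bar k}\xi_j\bar\xi_k$ is bounded for every $\xi$. Thus $\omega_u$ has bounded coefficients, and (L2) applies to $u$. Moreover $\omega_u\ge0$, because $\psi_k\uparrow u$. We define $\mathrm{MA}(u)=\omega_u^n/V$ pointwise almost everywhere.

**An inequality.** Let $T$ be the second-order Taylor polynomial of $u$ at a point $x_0$ given by (L2). If $\omega_u(x_0)$ is degenerate, then $\mathrm{MA}(u)$ vanishes at $x_0$. Otherwise, apply Lemma 4(b) to $q=T-\delta|x-x_0|^2$ and let $\delta\downarrow0$. We obtain
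$$\mathrm{MA}(u)\le e^{\beta u}\Omega\qquad\text{almost everywhere}.\tag{7}$$

**Smoothing.** Let $(\kappa_j)$ be a partition of unity subordinate to the unit balls of the charts. Let $v_{j,k}$ be the mollification of $u$ at scale $1/k$ in chart $j$, and put $v_k=\sum_j\kappa_jv_{j,k}$. Since $u\in C^1$, we have $v_{j,k}\to u$ in $C^1$ on the support of $\kappa_j$. Applying $dd^c$ to $v_k-u=\sum_j\kappa_j(v_{j,k}-u)$ therefore gives
$$\omega_{v_k}=\sum_j\kappa_j\,\omega_{v_{j,k}}+o(1)\qquad\text{uniformly on }M.$$
Each $\omega_{v_{j,k}}$ differs from the mollification of $\omega_u$ by a uniform $o(1)$. So the forms $\omega_{v_k}$ are uniformly bounded, converge to $\omega_u$ almost everywhere, and satisfy $\omega_{v_k}>-\eta_k\omega$ for some positive numbers $\eta_k\to0$.

Put $u_k=v_k/(1+\eta_k)$. Then $u_k\in\mathcal P$ and $u_k\to u$ uniformly. Also $\mathrm{MA}(u_k)/\Omega\to\mathrm{MA}(u)/\Omega$ boundedly almost everywhere.

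**Equality.** By monotone and dominated convergence,
$$\int e^{\beta u}\Omega=\lim_k\int e^{\beta\psi_k}\Omega\le1=\lim_k\int\mathrm{MA}(u_k)=\int\mathrm{MA}(u).$$
So equality holds almost everywhere in (7). This proves Proposition 3, and with it Theorems 2 and 1. ∎
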